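\documentclass[prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\uv}{\mathbf{e}}

\begin{document}
\title{Inverse approach to atomistic modeling: Global convergence in linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the construction of models of glassy materials from experimental data and an approximate energy functional. Experimentally constrained molecular relaxation (ECMR) and its successors do this by local search, with no guarantee of reaching the data or the optimum. We use a data penalty of bounded slope, allow atoms to be inserted and removed, and prove that single-atom Metropolis dynamics then converges. The result holds for any short-ranged many-body energy, temperature and starting model. Data in the interior of the attainable range are fitted to accuracy $O(1/N)$ in a number of sweeps independent of the number of atoms $N$. A longer run at low temperature, again of length independent of $N$, brings the energy per atom within any given tolerance of its \emph{global} minimum over all fitted models. The free energy per atom is within $\epsilon$ of optimal after $\exp(C/\epsilon^2)$ sweeps, and the exponent 2 is best possible. If the solution ensemble equilibrates rapidly, convergence is exponential, and the local structure of a thermal sample is recovered up to the part of the force-field error that the data cannot correct. Coordinates lie on a fixed, arbitrarily fine grid. The work is entirely analytical.
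\end{abstract}
\maketitle

\section{Introduction}

The atomic coordinates of a glass cannot be read from its diffraction pattern. One can simulate a quench from the melt, but the result inherits the errors of the force field and of a very fast cooling rate. One can instead fit coordinates to the data, but very different structures can have the same pair correlations~\cite{Maffettone}. Experimentally constrained molecular relaxation (ECMR) uses both sources of information~\cite{ECMR}. Biswas and Drabold applied it to a 647-atom model of g-GeSe$_2$ and a 540-atom model of a-Si:H~\cite{BD}. Their aim was a configuration that agrees with experiment and lies at a minimum of the energy, which may be only metastable.

Related schemes include hybrid reverse Monte Carlo~\cite{HRMC}, force-enhanced atomic refinement~\cite{FEAR}, molecular augmented dynamics~\cite{MAD} and generative inversion~\cite{Guo}. The evidence for all of them is numerical. In a recent benchmark, refinements from different starting models reached nearly the same fit while keeping different networks~\cite{Wang}. Henderson's theorem~\cite{Henderson} and maximum-entropy theory~\cite{MaxEnt} identify the ensemble that such a simulation should sample, but do not say how long it takes to get there. The closest convergence theorems that we know concern mean-field Langevin dynamics, in which a convex penalty acts on otherwise independent particles~\cite{MFL,BBD}. They do not cover atoms with strong short-range interactions, first-order transitions and metastable traps.

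In this paper we give a version of ECMR that provably fits the data and approaches the global optimum in $O(N)$ operations. Neither statement assumes that the material equilibrates rapidly. We also determine the worst-case dependence of the running time on the free-energy tolerance, and give conditions under which the resulting structure is that of the sample.

\section{Constrained molecular relaxation with an exact penalty}

Reverse Monte Carlo minimizes a weighted sum of squares $\xi$ between calculated and measured data~\cite{RMC}. ECMR adds an energy $E$ and works with $\xi+\gamma E$. A quadratic penalty exerts no force at zero residual, so it leaves a misfit when the force field and the data disagree. Making it steeper raises the barriers to single-atom moves. We avoid both effects with a smoothed version of the exact penalty of nonlinear programming~\cite{Penalty}.

\emph{Configurations.} Divide a periodic box into $V=L^3$ cubic cells, each small enough to hold at most one atom. A cell is empty or in one of $q$ states, which specify a species and a position on a grid. Distances between cells are measured in the maximum norm. Closest-approach constraints forbid certain pairs of atoms in cells at distance at most $r_c$, and $\Omega$ is the set of allowed configurations. Removing an atom never violates a constraint. With $w=1/q$, a configuration $x$ of $|x|$ atoms has a priori weight $P(x)=2^{-V}w^{|x|}$. This is a product probability measure on the cells.

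A function on $\Omega$ is \emph{local} if it is a sum over cells $i$ of terms that are bounded in absolute value by $b$ and depend only on cells within distance $r_c$ of $i$. We assume that $E$ and the calculated data $F=(F_1,\dots,F_M)$ are local. This covers empirical and machine-learned potentials with a cutoff, atom counts, binned pair counts, windowed structure factors and coordination counts. The residual is
\[
R(x)=F(x)-VF_{\rm exp},
\]
where $F_{\rm exp}$ contains the measured values per cell, which are bounded by $b$. Experimental weights are absorbed into $F$. In applications the densities of the species are among the data, so that $N$ is proportional to $V$.

The data have \emph{margin} $\kappa>0$ if, for every unit vector $\uv$, some $y\in\Omega$ has $\uv\cdot R(y)\le-\kappa V$. Equivalently, every data set within $\kappa$ of $F_{\rm exp}$ is an average over some ensemble of allowed models. Lemma~\ref{var} shows that the data of any thermal sample have a margin, provided that no linear combination of them is redundant.

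\emph{Penalty and dynamics.} The cost function is
\begin{equation}
\Xi(x)=\beta E(x)+\psi(R(x)),
\end{equation}
where $\psi$ is convex, $|\nabla\psi|\le\Lambda$, and $\nabla\psi$ has Lipschitz constant $K\in(0,1]$. Our choice is
\begin{equation}
\psi_s(R)=\Lambda\sqrt{|R|^2+s^2},\qquad K=\Lambda/s. \label{cone}
\end{equation}
The usual penalty, proportional to $\xi=|R|^2/V$, is also in this class, with $K=O(1/V)$, once it is continued linearly beyond the attainable values of $|R|$.

Each cell is visited at rate one. If it is occupied we propose to empty it. If it is empty we propose one of the $q$ states at random. An allowed proposal is accepted with probability $\min(1,e^{-\Delta\Xi})$. This satisfies detailed balance for $\pi\propto Pe^{-\Xi}$ on $\Omega$. Displacements, swaps or other moves that satisfy detailed balance for $\pi$ may be added without affecting the theorems below. Unit time is one sweep and costs $O(V)$ operations. We write $\mu_t$ for the distribution at time $t$. The starting configuration is arbitrary.

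\emph{Free energy.} Let $H(\mu|\nu)=\sum_x\mu(x)\ln[\mu(x)/\nu(x)]$. The free energy of an ensemble $\mu$ on $\Omega$, in units of $k_BT$, is $A(\mu)=H(\mu|P)+\beta\av{E}_\mu$. Define
\begin{equation}
A_*=\min_\nu\big[A(\nu)+\psi(\av{R}_\nu)\big],\qquad D(\mu)=A(\mu)+\av{\psi(R)}_\mu-A_* .
\end{equation}
By Jensen's inequality $D\ge0$. It differs from $H(\mu|\pi)$ by a constant, and it measures the distance from the global optimum. We also use the ensembles
\[
G_\lambda=Pe^{-\beta E-\lambda\cdot R}/Z(\lambda)\quad\text{on }\Omega,
\]
in which the force field is corrected by a linear combination of the data functions.

Below, $C$ and $c$ denote positive constants that may change from line to line. They depend on $q,r_c,b,M,\beta,\Lambda$, and on $\kappa,\eta,\tau$ where these are assumed. They never depend on $V,s,K,t$ or the start. The volume is assumed to exceed a constant of this kind. We put $a=\ln(2q)+2\beta b$.

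\begin{theorem}[Fit]\label{fit}
Let the data have margin $\kappa$, and use $\psi_s$ with $\Lambda\ge2a/\kappa$. There are constants $s_0,t_0$ such that, for $s_0\le s\le V$, the first time $T$ at which $|R|<s$ satisfies
\begin{equation}
{\rm Prob}(T>t)\le e^{-cV(t-t_0)}. \label{hit}
\end{equation}
The expected fraction of the interval $[0,t]$ spent with $|R|\ge s$ is at most $C(1/t+1/s)$.
\end{theorem}

With $s=s_0$, a bounded number of sweeps thus gives $|F/V-F_{\rm exp}|=O(1/N)$, except with probability exponentially small in $N$. For comparison, the sampling noise of a snapshot from direct simulation is typically of order $N^{-1/2}$.

\begin{theorem}[Global optimum]\label{opt}
For any data, any $\psi$ in the class above and $0<\epsilon\le1$, we have $D(\mu_t)\le\epsilon V$ whenever $t$, $1/K$ and $V$ exceed $\exp(C/\epsilon^2)$.
\end{theorem}

The next statement is the goal of Ref.~\cite{BD}, with a global minimum in place of a metastable one.

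\begin{corollary}
Let the data have margin $\kappa$ and let $0<\delta<1$. There are $\beta,\Lambda,s,t$, independent of $V$, with the following property for all large $V$. The configuration $x$ at a uniformly random time in $[t/2,t]$ satisfies, with probability at least $1-\delta$,
\[
|R(x)|<s,\qquad E(x)\le\min\{E(y):y\in\Omega,\ |R(y)|<s\}+\delta V .
\]
\end{corollary}

The last theorem identifies the structure that is produced. For a function $\Phi$ on $\Omega$, define
\begin{equation}
I_\Phi(\mu)=\sum_{x\to x'}\Big(\sqrt{\mu(x')}-e^{-[\Phi(x')-\Phi(x)]/2}\sqrt{w\mu(x)}\Big)^2, \label{fisher}
\end{equation}
where the sum runs over all allowed single-atom insertions. It vanishes at $G\propto Pe^{-\Phi}$. For $\mu=g^2G$ with $g\ge0$ it equals the Dirichlet form $\sum_{x\to x'}G(x')[g(x')-g(x)]^2$. We abbreviate $I_{\beta E+\lambda\cdot R}$ to $I_\lambda$.

\begin{theorem}[Structure]\label{struct}
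Let the data have margin $\kappa$, and use $\psi_s$ with $\Lambda\ge2a/\kappa$ and $s=\sqrt V$.

(a) There is a unique $\lambda_*$ for which $G_*=G_{\lambda_*}$ has $\av{R}=0$, and
\begin{equation}
H(\mu_t|G_*)+\tfrac12\Lambda\av{|R|}_{\mu_t}\le D(\mu_t)+\Lambda\sqrt V. \label{kl}
\end{equation}

(b) Suppose that the logarithmic Sobolev inequality
\begin{equation}
H(\mu|G_\lambda)\le\tau I_\lambda(\mu)\quad\text{for all }\mu \label{lsi}
\end{equation}
holds for $|\lambda-\lambda_*|\le\eta$, with $\tau$ and $\eta>0$ independent of $V$. Then $D(\mu_t)/V\le C(e^{-ct}+V^{-1/2})$.

(c) Suppose that the data are the exact averages of a sample $\nu\propto P\exp(-\beta E-\lambda_0\cdot R-\delta W)$, with $\lambda_0$ arbitrary, $\delta\ge0$ and $W$ local. If $\delta=0$, then $G_*=\nu$. For any $\delta$, under the hypothesis of (b), every local observable $U$ satisfies
\begin{equation}
V^{-1}\big\langle|U-\av{U}_\nu|\big\rangle_{\mu_t}\le C\big(\delta+e^{-ct}+V^{-1/4}\big). \label{rec}
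\end{equation}
\end{theorem}

Inequality~(\ref{lsi}) is the standard expression of rapid equilibration~\cite{Martinelli}. It is required only near the solution. The uncorrected force field, and the states met on the way, may relax arbitrarily slowly.

\section{Derivation of the convergence bounds}

The idea is to condition on a noisy reading of the residual. This turns the penalty into a fixed linear correction $\lambda\cdot R$. A short-ranged system that has almost stopped dissipating is close to its \emph{global} free-energy minimum for that $\lambda$, and convexity then forces $\lambda$ to be nearly optimal.

The use of free energy as a Lyapunov function goes back to Holley~\cite{Holley}. Lemma~\ref{block} combines a block entropy estimate with the familiar surface-order path bound on relaxation times~\cite{Schonmann,Martinelli}. Lemma~\ref{freeze} adapts the IMS localization formula~\cite{IMS}. Gaussian auxiliary variables are used for mean-field systems in Ref.~\cite{BBD}.

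A single insertion changes $R$ and $\Xi$ by at most $C$. The Dirichlet form $\mathcal E$ of the dynamics therefore obeys $\mathcal E(g,g)\ge cI_\Xi(g^2\pi)$. With $f=\mu_t/\pi$, the inequality $(u-u')\ln(u/u')\ge4(\sqrt u-\sqrt{u'})^2$ gives
\begin{equation}
\frac{d}{dt}D(\mu_t)=-\mathcal E(f,\ln f)\le-cI_\Xi(\mu_t). \label{diss}
\end{equation}
Since $\Xi$ varies by at most $CV$, we have $\min_x\pi(x)\ge e^{-CV}$ and $D\le CV$. Hence
\begin{equation}
\int_0^\infty I_\Xi(\mu_t)\,dt\le CV. \label{budget}
\end{equation}

\begin{lemma}\label{block}
For $|\lambda|\le\Lambda$, any integer $\ell$ with $2r_c<\ell\le L/2$, and any $\mu$,
\[
H(\mu|G_\lambda)\le CV/\ell+e^{C\ell^2}I_\lambda(\mu).
\]
\end{lemma}

\begin{proof}
Write $\Phi=\beta E+\lambda\cdot R$ and $G=G_\lambda$. Cut the box into blocks $\alpha$ with sides between $\ell$ and $2\ell$, at least two in each direction. Let $x^\alpha$ be the configuration outside $\alpha$, and let $H_\alpha$ be the $\mu$-average of $H\big(\mu(\cdot|x^\alpha)\,\big|\,G(\cdot|x^\alpha)\big)$.

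\emph{Step 1: reduction to blocks.} Let $\Phi_\alpha$ be the sum of the terms of $\Phi$ centered in $\alpha$, evaluated with all other blocks empty. Let $Z_\alpha=\sum_yP_\alpha(y)e^{-\Phi_\alpha(y)}$, summed over allowed configurations of $\alpha$. Only $O(\ell^2)$ terms per block cross its boundary. Thus
\[
\Big|\Phi-\sum_\alpha\Phi_\alpha\Big|\le CV/\ell,\qquad \ln Z\le\sum_\alpha\ln Z_\alpha+CV/\ell .
\]
A configuration of $\alpha$ whose boundary layer of thickness $r_c$ is empty is compatible with every $x^\alpha$. Such configurations contribute at least $e^{-C\ell^2}Z_\alpha$ to $Z_\alpha$, because emptying one cell changes $\Phi_\alpha$ by at most $C$ and merges states of total relative weight $1+qw=2$. It follows that $G(y|x^\alpha)\le e^{C\ell^2}P_\alpha(y)e^{-\Phi_\alpha(y)}/Z_\alpha$, and so
\[
H_\alpha\ge\big\langle H(\mu(\cdot|x^\alpha)|P_\alpha)\big\rangle_\mu+\av{\Phi_\alpha}_\mu+\ln Z_\alpha-C\ell^2 .
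\]
The first terms on the right sum to at least $H(\mu|P)$. This is Han's inequality: the chain rule expresses $H(\mu|P)$ as the same sum with conditioning on earlier blocks only, and further conditioning increases each term by convexity. Since $H(\mu|G)=H(\mu|P)+\av{\Phi}_\mu+\ln Z$, we obtain
\begin{equation}
H(\mu|G)\le\sum_\alpha H_\alpha+CV/\ell. \label{step1}
\end{equation}

\emph{Step 2: one block.} Fix $x^\alpha$, and now let $G$ denote the conditional measure. Number the $n\le8\ell^3$ cells of $\alpha$ lexicographically. There is $m\le C\ell^2$ such that no term of $\Phi$, and no constraint, involves two cells whose numbers differ by more than $m$.

Join any two block configurations $x,y$ by the following path. At stage $k=1,\dots,n+m$, remove the atom of $x$ in cell $k$ and then insert the atom of $y$ in cell $k-m$, skipping atoms that are absent. An empty gap always separates the two parts, so the path is allowed. It has at most $2n$ moves.

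Let $\sigma$ equal $y$ before the window $[k-m,k]$, be empty in the window, and equal $x$ after it. Let $\bar\sigma$ be defined in the same way with $x$ and $y$ exchanged. Each move at stage $k$ joins $\sigma$ to a configuration $\sigma'$ with one more atom, and $wG(\sigma)\le CG(\sigma')$. Emptying the window changes $\Phi$ by at most $Cm$, and no term involves both sides of it. Therefore
\[
G(x)G(y)\le e^{Cm}\,w^{j-1}\,G(\sigma')\,G(\bar\sigma),
\]
where $j$ is the total number of atoms that $x$ and $y$ have in the window, including the one being moved.

A given pair $\sigma\to\sigma'$ can be used at only two stages, once as a removal and once as an insertion. Given the stage, $x$ and $y$ are determined by $\bar\sigma$ and their contents in the window. The sum of $G(\bar\sigma)$ is at most one, and the sum of $w^{j-1}$ over the contents is at most $2^{2m+2}$. So the paths through $\sigma\to\sigma'$ have total weight at most $e^{Cm}G(\sigma')$. Applying the Cauchy--Schwarz inequality along each path gives
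\[
{\rm Var}_G\,g=\tfrac12\sum_{x,y}G(x)G(y)[g(x)-g(y)]^2\le e^{C\ell^2}\sum_{\sigma\to\sigma'}G(\sigma')[g(\sigma')-g(\sigma)]^2 .
\]
On a finite set, any probability $g^2G$ satisfies $H(g^2G|G)\le[2+\ln(1/\min G)]\,{\rm Var}_G\,g$~\cite{DSC}. Here $\ln(1/\min G)\le C\ell^3$. Averaging over $x^\alpha$, we find that $H_\alpha$ is at most $e^{C\ell^2}$ times the part of $I_\lambda(\mu)$ due to insertions in $\alpha$. Substitution in Eq.~(\ref{step1}) completes the proof.
\end{proof}

Given $\mu$, draw $x$ from $\mu$ and put $v=R(x)+K^{-1/2}\zeta$, where $\zeta$ is an independent standard Gaussian vector in $\mathbb R^M$. Let $\mu_v$ be the conditional distribution of $x$ given $v$, and let $\Ex$ denote the average over $v$. Put
\[
\lambda_v=\nabla\psi(v),\qquad I_v=I_{\lambda_v}(\mu_v).
\]
The variable $v$ appears only in the proof, not in the algorithm.

\begin{lemma}\label{freeze}
$\Ex I_v\le3I_\Xi(\mu)+CKV$.
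\end{lemma}

\begin{proof}
Let $\chi_v(x)^2$ be the density of $v$ given $x$. Expression~(\ref{fisher}) is homogeneous of degree one in $\mu$, so $\Ex I_v=\int I_{\lambda_v}(\chi_v^2\mu)\,dv$. For an insertion $x\to x'$, write $\Delta=\Delta\Xi$, $\Delta_v=\beta\Delta E+\lambda_v\cdot\Delta R$ and $p=\sqrt{w\mu(x)}$. The quantity to be squared is
\[
\chi_v(x')\big[\sqrt{\mu(x')}-e^{-\Delta/2}p\big]
+\big[\chi_v(x')-\chi_v(x)\big]e^{-\Delta/2}p
+\chi_v(x)\big[e^{-\Delta/2}-e^{-\Delta_v/2}\big]p .
\]
Its square is at most three times the sum of the three squares. After integration and summation, the first gives $I_\Xi(\mu)$. For the second,
\[
\int[\chi_v(x')-\chi_v(x)]^2dv=2-2e^{-K|\Delta R|^2/8}\le CK .
\]
For the third, $|\Delta|$ and $|\Delta_v|$ are bounded, and
\[
|\Delta-\Delta_v|\le K|\Delta R|\,\big(|R(x)-v|+|\Delta R|\big).
\]
The mean square of this difference under $\chi_v(x)^2dv$ is at most $CK^2(M/K+1)\le CK$. Finally, $\sum_{x\to x'}p^2\le qVw=V$.
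\end{proof}

We now connect these estimates to the optimization problem. Every ensemble satisfies
\begin{equation}
H(\mu|G_\lambda)=A(\mu)+\lambda\cdot\av{R}_\mu+\ln Z(\lambda). \label{gibbs}
\end{equation}
Define
\[
\Gamma(v)=A_*+\ln Z(\lambda_v)-\psi(v)+\lambda_v\cdot v,\qquad
B_v=\big\langle\psi(R)-\psi(v)-\lambda_v\cdot(R-v)\big\rangle_{\mu_v},
\]
and $H_v=H(\mu_v|G_{\lambda_v})$. The function $\psi$ lies above its tangent plane at $v$. Combining this with Eq.~(\ref{gibbs}) for the ensemble that attains $A_*$ shows that $\Gamma\ge0$. Also $B_v\ge0$, and $\Ex B_v\le\frac K2\cdot\frac MK=M/2$. Equation~(\ref{gibbs}) for $\mu_v$ gives the identity
\begin{equation}
D(\mu_v)+\Gamma(v)=H_v+B_v, \label{key}
\end{equation}
in which all four terms are nonnegative. Since $D$ is convex and $\mu=\Ex\mu_v$,
\begin{equation}
D(\mu)\le\Ex(H_v+B_v). \label{mix}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{fit}]
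Keeping in $Z(\lambda)$ only the configuration supplied by the margin gives
\begin{equation}
\ln Z(\lambda)\ge\big(\kappa|\lambda|-\ln 2q-\beta b\big)V. \label{zlow}
\end{equation}
For the penalty~(\ref{cone}), $A_*\ge\Lambda s-\beta bV$, and
\begin{equation}
\psi_s(v)-\lambda_v\cdot v=\Lambda s^2/\sqrt{|v|^2+s^2}\le\Lambda s. \label{icpt}
\end{equation}
Thus $\Gamma(v)\ge(\kappa|\lambda_v|-a)V$. If $|v|\ge s$, then $|\lambda_v|\ge\Lambda/\sqrt2$, and $\Gamma(v)\ge(\sqrt2-1)aV\ge V/4$.

Fix $\ell$ so that the first term in Lemma~\ref{block} is at most $V/8$. Equation~(\ref{key}) then gives $V/8\le CI_v+B_v$ whenever $|v|\ge s$. If $|R(x)|\ge s$, then $|v|\ge s$ with conditional probability at least $1/2$. Averaging over $v$ and using Lemma~\ref{freeze}, we obtain for every $\mu$
\begin{equation}
\mu(|R|\ge s)\le C_1\big[I_\Xi(\mu)/V+1/s\big], \label{main}
\end{equation}
with a constant $C_1$. Together with Eq.~(\ref{budget}), this proves the statement about the fraction of time.

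Now take $s_0=\max(2C_1,\Lambda)$. By Eq.~(\ref{main}), any $\mu$ supported on $\{|R|\ge s\}$ has $I_\Xi(\mu)\ge V/(2C_1)$. Hence $\mathcal E(g,g)\ge\mathcal E(|g|,|g|)\ge cV\av{g^2}_\pi$ for every $g$ supported there. The evolution operator of the process killed on leaving this set is self-adjoint in $L^2(\pi)$, so its norm is at most $e^{-cVt}$. From a start $x$, it follows that
\[
{\rm Prob}(T>t)\le\pi(x)^{-1/2}e^{-cVt}\le e^{CV-cVt},
\]
which is Eq.~(\ref{hit}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{opt}]
Equation~(\ref{mix}) and Lemmas~\ref{block} and \ref{freeze} give
\[
D(\mu)\le CV/\ell+e^{C\ell^2}\big[I_\Xi(\mu)+KV\big].
\]
By Eq.~(\ref{budget}), $I_\Xi(\mu_{t'})\le CV/t$ at some time $t'\le t$. Since $D$ decreases in time,
\[
D(\mu_t)/V\le C/\ell+e^{C\ell^2}(1/t+K).
\]
Take $\ell$ of order $1/\epsilon$, large enough that the first term is at most $\epsilon/2$.
\end{proof}

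\begin{proof}[Proof of the Corollary]
Choose $\beta=4(\ln2q+2)/\delta^2$ and $\Lambda=2a/\kappa$. Choose $s$ and $t$ so large that Theorem~\ref{opt} applies with $\epsilon=1$ from time $t/2$ onward. By Theorem~\ref{fit} we may also arrange that the probability $p$ of $|R(x)|\ge s$ is at most $\min(\delta/2,\delta^2/8b)$.

Let $E_0$ be the minimum in the statement. Using the minimizing configuration as a trial ensemble gives $A_*\le V\ln2q+\beta E_0+\sqrt2\Lambda s$. For $t'\ge t/2$ we also have $\beta\av{E}_{\mu_{t'}}+\Lambda s\le A_*+V$. Hence $Y=[E(x)-E_0]/V$ has mean at most $\delta^2/4$ once $V\ge\Lambda s$.

Now $Y\ge0$ when $|R|<s$, and $Y\ge-2b$ always. By Markov's inequality, the probability that $|R|<s$ and $Y>\delta$ is at most $(\delta^2/4+2bp)/\delta\le\delta/2$. Adding $p$ completes the proof.
\end{proof}

The same comparison applies to the original ECMR functional, with no margin. For $\psi=\beta\xi/\gamma$, Theorem~\ref{opt} with $\epsilon=1$ gives
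\[
\av{\xi+\gamma E}_{\mu_t}\le\min_\Omega(\xi+\gamma E)+\gamma(1+\ln2q)V/\beta
\]
after a number of sweeps independent of $V$. The error per cell can be made arbitrarily small by increasing $\beta$.

For Theorem~\ref{struct} we need a lower bound on fluctuations.

\begin{lemma}\label{var}
Suppose that, for every unit vector $\uv$, the values of $\uv\cdot F$ on $\Omega$ span a range of at least $2\kappa V$. Let $G\propto Pe^{-\Phi}$, where $\Phi$ is a sum of terms of range $r_c$ bounded by a constant. Then ${\rm Var}_G(\uv\cdot F)\ge cV$, with $c$ depending also on that constant. Moreover, the data $F_{\rm exp}=\av{F}_G/V$ have a margin independent of $V$.
\end{lemma}

\begin{proof}
Some $y\in\Omega$ has $|\uv\cdot F(y)-\uv\cdot F(\emptyset)|\ge\kappa V$. Remove its atoms one at a time. Each removal changes $\uv\cdot F$ by at most $C$, so at least $cV$ of them change it by $\kappa/2$ or more. Among the cells of these removals, select $cV$ at mutual distances greater than $8r_c$.

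Condition on everything outside the cubes of radius $3r_c$ around the selected cells. The cubes are then independent and contribute additively to $\uv\cdot F$. In each cube, copy the pattern within radius $2r_c$ just before or just after the removal, and leave the rest of the cube empty. Both states are allowed whatever lies outside. Each has conditional probability at least $c$, and their contributions differ by at least $\kappa/2$. Each cube therefore contributes at least $c$ to the conditional variance, which proves the first claim.

Apply this claim to $\Phi+\theta\,\uv\cdot F$ for $0\le\theta\le1$. The derivative of $\av{\uv\cdot F}$ with respect to $\theta$ is minus the variance, so the mean falls by at least $cV$. Some configuration therefore lies at least $cV$ below the original mean.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{struct}]
(a) The gradient of $\ln Z$ is $-\av{R}_{G_\lambda}$, and its Hessian is the covariance matrix of $F$. The margin implies the hypothesis of Lemma~\ref{var}, so the Hessian is positive definite, and is at least $cV$ for $|\lambda|\le\Lambda$. By Eq.~(\ref{zlow}) and $\ln Z(0)\le\beta bV$, the function $\ln Z$ has a unique minimizer $\lambda_*$, and $|\lambda_*|\le a/\kappa\le\Lambda/2$.

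Equation~(\ref{gibbs}) gives $A(G_*)=-\ln Z(\lambda_*)$. Since $\psi_s(R)\ge\Lambda|R|\ge\lambda_*\cdot R+\frac12\Lambda|R|$, it also gives
\begin{equation}
A(G_*)\le A_*\le A(G_*)+\Lambda s, \label{sandwich}
\end{equation}
where the upper bound uses $G_*$ as a trial ensemble. For the same reason,
\[
H(\mu|G_*)+\tfrac12\Lambda\av{|R|}_\mu\le A(\mu)+\av{\psi_s(R)}_\mu-A(G_*).
\]
Together these prove Eq.~(\ref{kl}).

(b) If $|\lambda_v-\lambda_*|\le\eta$, then $H_v\le\tau I_v$ by hypothesis. Otherwise Eqs.~(\ref{icpt}) and (\ref{sandwich}) and the bound on the Hessian give
\[
\Gamma(v)\ge\ln Z(\lambda_v)-\ln Z(\lambda_*)-\Lambda s\ge c_1V
\]
for some constant $c_1>0$. By Eq.~(\ref{key}), $H_v+B_v\ge c_1V$. Lemma~\ref{block}, with a suitable fixed $\ell$, then yields
\[
H_v\le\tfrac12c_1V+CI_v\le\tfrac12(H_v+B_v)+CI_v .
\]
In both cases, therefore, $H_v+B_v\le C(I_v+B_v)$. Equation~(\ref{mix}) and Lemma~\ref{freeze} give $D(\mu)\le C[I_\Xi(\mu)+\sqrt V]$. By Eq.~(\ref{diss}), $dD/dt\le-cD+C\sqrt V$, which proves (b).

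(c) Both $\nu$ and $G_*$ have $\av{R}=0$, so $\lambda_0$ and $\lambda_*$ cancel from the symmetrized entropy, as in Henderson's argument:
\begin{equation}
H(\nu|G_*)+H(G_*|\nu)=\delta\big(\av{W}_{G_*}-\av{W}_\nu\big). \label{sym}
\end{equation}
This settles the case $\delta=0$.

For the rest we use Herbst's argument~\cite{Ledoux}. Let $\bar U=U-\av{U}_{G_*}$ and $k(\theta)=\ln\av{e^{\theta\bar U}}_{G_*}$. For $|\theta|\le1$, the ensemble proportional to $e^{\theta U}G_*$ has $I_{\lambda_*}\le C\theta^2V$. Its entropy relative to $G_*$ is $\theta^2(k/\theta)'$. Integrating Eq.~(\ref{lsi}) gives $k(\theta)\le C\theta^2V$.

Now apply the inequality $\av{f}_\mu\le H(\mu|G_*)+\ln\av{e^f}_{G_*}$ to $f=\pm\theta\bar U$ and $f=\theta|\bar U|$, and optimize over $0<\theta\le1$. Since $|\bar U|\le CV$, we obtain for every $\mu$
\[
|\av{\bar U}_\mu|\le C\sqrt{VH(\mu|G_*)},\qquad \av{|\bar U|}_\mu\le C\sqrt{V[H(\mu|G_*)+1]} .
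\]
The first bound, applied to $W$ in Eq.~(\ref{sym}), gives $H(\nu|G_*)\le C\delta^2V$. Applied to $U$, it then gives $|\av{U}_\nu-\av{U}_{G_*}|\le C\delta V$. The second bound, with (a) and (b), completes the proof of Eq.~(\ref{rec}).
\end{proof}

\section{Applications: g-GeSe$_2$, a-Si:H and nucleation}

For g-GeSe$_2$, let $F$ consist of the numbers of Ge and Se atoms and the binned partial pair counts. Bins forbidden by the closest-approach constraints are omitted. Windowed structure factors may be used in place of the bins, including the small-$Q$ region in which the model of Ref.~\cite{BD} departs from experiment. Whenever these data have a margin, Theorem~\ref{fit} fits all of them to $O(1/N)$, however inaccurate the force field is.

The numbers of edge-sharing tetrahedra and of ethane-like units are local observables that are not fitted, and Theorem~\ref{struct}(c) applies to them. With partial pair counts as data, $\lambda_0\cdot F$ is an arbitrary correction to the chemical potentials and to the three binned pair potentials. Errors of that kind are removed entirely, and only the remainder $\delta W$ enters Eq.~(\ref{rec}). With a single total structure factor, only the corresponding combination of pair potentials is corrected.

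For a-Si:H, the dynamics inserts and removes hydrogen itself, so no separate passivation cycle is needed. The numbers of threefold and fivefold Si atoms may be included in $F$. In Ref.~\cite{BD}, a floating-bond concentration of about $2\%$ was an outcome of the calculation. Here any concentrations of hydrogen and defects that have a margin jointly with the diffraction data are attained to within a bounded number of atoms. A target of exactly zero defects has no margin, and is covered only by Theorem~\ref{opt}.

Finally, nucleation shows that the exponent in Theorem~\ref{opt} is optimal. Take $q=1$, $\psi=0$ and only the insertion and removal moves, and let $E$ be the nearest-neighbor Ising ferromagnet in a field $0<h\le1$. The dynamics is then the Metropolis dynamics of that model. Schonmann proved that at low temperature there is $c>0$ with the following property~\cite{Schonmann}. For the infinite three-dimensional system started with all spins down, local averages at time $t=\exp(c/h^2)$ tend to those of the minus phase as $h\downarrow0$.

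At fixed $h$ and $t$, local averages in the periodic box tend to those of the infinite system as $L\to\infty$. For small $h$ and large $L$, the magnetization per site at this time is therefore below $-m_*/2$, where $m_*>0$ is the spontaneous magnetization. Reversing all spins preserves the entropy and the exchange energy, and lowers $A$ by at least $\beta hm_*V$. Hence $D(\mu_t)\ge\beta hm_*V$. Taking $\epsilon=\beta hm_*/2$ shows that $\exp(c'/\epsilon^2)$ sweeps can be necessary, for some $c'>0$, within a family of energies that has fixed $b$ and $r_c$.

The same example shows what data can gain. Supply the equilibrium magnetization as a datum. Its margin is bounded below as $h\downarrow0$, so Theorem~\ref{fit} reaches the correct magnetization in a number of sweeps bounded independently of $h$. Without the datum this takes at least $\exp(c/h^2)$ sweeps.

\section{Conclusion}

We have shown that experimentally constrained relaxation with a penalty of bounded slope, driven by single-atom insertions and removals, solves its inverse problem in linear time. It fits data with a margin to $O(1/N)$, and it approaches the lowest energy per atom compatible with that fit. At fixed temperature it approaches, in relative entropy per atom, a single ensemble that does not depend on the starting model. The fit has a time bound independent of its accuracy, whereas the free energy can relax very slowly. A good fit is therefore not evidence that a refinement has converged, which is consistent with the benchmark of Ref.~\cite{Wang}.

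The results have limits. The constants can be very large for dense, cold systems or a small margin, and we make no claim about running times for a particular material. The grid, the number of data and the interaction range are held fixed as $N$ grows, so first-principles energies are covered only through a short-ranged representation. The identification of the limit with the laboratory sample requires the thermal form in Theorem~\ref{struct}(c), for example at a fictive temperature. The guarantees on fit and energy do not require it.

\begin{thebibliography}{99}
\bibitem{Maffettone} P. M. Maffettone \emph{et al.}, ``When can we trust structural models derived from pair distribution function measurements?'', Faraday Discuss. \textbf{255} (2025), doi:10.1039/d4fd00106k.
\bibitem{ECMR} P. Biswas, D. N. Tafen, and D. A. Drabold, Phys. Rev. B \textbf{71}, 054204 (2005).
\bibitem{BD} P. Biswas and D. A. Drabold, ``Inverse approach to atomistic modeling: Applications to a-Si:H and g-GeSe$_2$'', arXiv preprint (January 2008).
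\bibitem{HRMC} G. Opletal \emph{et al.}, Mol. Simul. \textbf{28}, 927 (2002).
\bibitem{FEAR} A. Pandey, P. Biswas, and D. A. Drabold, Phys. Rev. B \textbf{92}, 155205 (2015).
\bibitem{MAD} T. Zarrouk and M. A. Caro, arXiv:2508.17132.
\bibitem{Guo} J. Guo and D. Schwalbe-Koda, arXiv:2603.23210.
\bibitem{Wang} X. Wang, X. Zhang, D. Butenko, B. Hong, J. Zhu, and P. Zhong, arXiv:2610.19846.
\bibitem{Henderson} R. L. Henderson, Phys. Lett. A \textbf{49}, 197 (1974); F. Frommer, M. Hanke, and S. Jansen, arXiv:1903.03317.
\bibitem{MaxEnt} J. W. Pitera and J. D. Chodera, J. Chem. Theory Comput. \textbf{8}, 3445 (2012); B. Roux and J. Weare, J. Chem. Phys. \textbf{138}, 084107 (2013).
\bibitem{MFL} F. Chen, Z. Ren, and S. Wang, arXiv:2212.03050; S. Wang, arXiv:2408.03283; S. Chewi, A. Nitanda, and M. S. Zhang, arXiv:2409.10440.
\bibitem{BBD} R. Bauerschmidt, T. Bodineau, and B. Dagallier, arXiv:2503.24372.
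\bibitem{RMC} R. L. McGreevy and L. Pusztai, Mol. Simul. \textbf{1}, 359 (1988).
\bibitem{Penalty} S.-P. Han and O. L. Mangasarian, Math. Program. \textbf{17}, 251 (1979).
\bibitem{Martinelli} F. Martinelli, \emph{Lectures on Glauber dynamics for discrete spin models}, Lecture Notes in Mathematics Vol. 1717 (Springer, 1999).
\bibitem{Holley} R. Holley, Commun. Math. Phys. \textbf{23}, 87 (1971).
\bibitem{Schonmann} R. H. Schonmann, Commun. Math. Phys. \textbf{161}, 1 (1994).
\bibitem{IMS} H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, \emph{Schr\"odinger Operators} (Springer, 1987), Chap. 3.
\bibitem{DSC} P. Diaconis and L. Saloff-Coste, Ann. Appl. Probab. \textbf{6}, 695 (1996), Appendix.
\bibitem{Ledoux} M. Ledoux, \emph{The Concentration of Measure Phenomenon} (American Mathematical Society, 2001), Chap. 5.
\end{thebibliography}
\end{document}
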